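# Optimal Weight Reduction: Polynomial Hardness of Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a proof-of-stake system, parties carry large weights, while many protocols have a cost that grows with the total weight. The *weight reduction problems* of Tonkikh and Freitas ask for the fewest integer *tickets* that can replace the weights. In the basic version, every coalition with less than an α fraction of the weight must receive less than a β fraction of the tickets. For n parties, O(n) tickets always suffice, and the best approximation factor in the literature is of order n/log² n.

We show that there is an absolute constant c > 0 such that, for all fixed rational 0 < α < β < 1, the minimum number of tickets is NP-hard to approximate within n^c. This holds for all three weight reduction problems, even when the weights are written in unary. The same bound applies to the classical problem of finding a minimum sum integer representation of a weighted voting game.

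We also give a polynomial time O(√n)-approximation for the three problems. Hence, unless P = NP, their best polynomial time approximation factor is n^{Θ(1)}.

## 1 Introduction

Most fault-tolerant protocols are designed for parties of equal standing. Open systems instead give each party a weight, such as its stake, and assume that the corrupted parties hold a bounded fraction of the total. Tonkikh and Freitas [12] proposed a general way to bridge the two models. Each party receives a small number of tickets and runs one virtual participant per ticket. The resulting protocol is secure if no corruptible coalition holds too many tickets, and its cost is governed by the total number of tickets.

A typical application is a distributed random beacon. A secret is split into one share per ticket, and half of the shares suffice to recover it. If the adversary controls less than a third of the stake, then every coalition below a third of the stake must hold less than half of the tickets. On the Aptos stake distribution studied in [12], where 104 parties have total weight above 8·10⁸, this is achieved with 27 tickets.

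Tonkikh and Freitas defined three problems of this kind and showed that their solver, Swiper, always uses O(n) tickets. However, the optimum can be far smaller than n. Zinovyev [13], who states the basic problem with a non-strict bound on the adversary's tickets, proved that all previously known algorithms have approximation ratio Ω(n). He gave a polynomial time algorithm with ratio n/log² n, a subexponential exact algorithm, and a linear programming algorithm that competes with the optimum for slightly different thresholds. These results leave open whether the optimum can be computed, or approximated within a constant factor, in polynomial time. To our knowledge, even NP-hardness has not been established in the literature.

The usual source of hardness for weighted problems is not available here. The adversary solves a knapsack problem, but its profits are tickets, so an assignment of O(n) tickets can be checked in polynomial time. Moreover, all of the exponentially many constraints are generated by a single list of n numbers, which leaves little room for gadgets. A similar question arises for weighted voting games, where Freixas and Kurz [3] observe that no polynomial time algorithm is known for finding the smallest equivalent integer weights.

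We show that a single list of polynomially bounded numbers can encode an arbitrary exact cover instance, in such a way that the number of tickets measures the multiplicity of the cover. This rules out constant, polylogarithmic, and even small polynomial approximation factors.

## 2 Preliminaries

For a vector v and a set S of coordinates, we write v(S) = Σ_{i∈S} v_i. There are n parties with nonnegative rational weights w of total W > 0. An *assignment* is a nonzero vector t of nonnegative integers. Its total is denoted by T.

**The weight reduction problems.** Fix rational numbers 0 < α < β < 1. Each of the following problems [12] asks for a feasible assignment with minimum T.

- *Weight Restriction* (WR): t(S) < βT whenever w(S) < αW.
- *Weight Qualification* (WQ): t(S) > αT whenever w(S) > βW.
- *Weight Separation* (WS): t(S) < t(S′) whenever w(S) < αW and w(S′) > βW.

By taking complements, WQ is WR with thresholds 1−β and 1−α, so we do not treat it separately. *Non-strict WR* requires t(S) ≤ βT whenever w(S) ≤ αW. For WR and WS, Swiper finds a feasible assignment with O(n) tickets in polynomial time, where the constant depends only on α and β [12, Theorems 2.1 and 2.4, and Section 3].

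**Weighted games.** A *game* (w, θ) consists of positive integer weights and an integer 1 ≤ θ < W. A set S is *light* if w(S) ≤ θ and *heavy* otherwise. An assignment t and an integer K form a *representation* of the game if the light sets are exactly those with t(S) ≤ K. We also need a weaker notion, studied by Gvozdeva and Slinko [5].

**Definition 2.1.** An assignment t is a *rough representation* of a game if there is a real K such that t(S) ≤ K for all light S and t(S) ≥ K for all heavy S.

**Exact covers.** An *exact cover instance* is a finite set V with a family E of nonempty subsets of size at most 3 whose union is V. A *z-fold solution* is a vector x of nonnegative integers with x(e) = z for all e ∈ E. In particular, a 1-fold solution is a 0/1 vector.

## 3 Our Results & Techniques

Our main result is the following.

> **Theorem 6.1** (restated informally). For all fixed thresholds, the weight reduction problems are NP-hard to approximate within a polynomial factor, even with unary weights.

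The first obstacle is that tickets have no fixed unit. A system of constraints may have no solution at one scale and have one at twice that scale. For example, the equations a+b = b+c = a+c = z have no integer solution for z = 1, but have one for z = 2. We therefore need instances that remain unsolvable at every small scale.

> **Theorem 4.1** (restated informally). It is NP-hard to distinguish exact cover instances that have a 1-fold solution from those that have no z-fold solution for any z up to a polynomial bound.

The proof uses tables of Reed–Solomon evaluations constrained by power sums. This encoding comes from OpenAI's reduction for the closest vector problem [10], and was also used by Hair and Sahai [6]. In our setting the table entries are nonnegative multiplicities, and the soundness proof reduces to choosing an irreducible factor.

**From equations to weights.** Suppose that a party of weight 1 receives σ tickets. Then any two sets whose weights lie just below the threshold receive the same number of tickets, up to an error of σ. To remove this error, we use M copies of each variable, with M much larger than σ. An integer equation that holds within O(σ) after multiplication by M must hold exactly.

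This raises two difficulties. First, large sets of copies create unintended sets near the threshold, and these could make the intended assignment infeasible. We exclude them by building the weights from the moment curve. Second, a large σ need not force a large total T. We add a chain of parties whose weights grow geometrically apart, which ties T to σ up to a constant factor.

> **Theorem 5.1** (restated informally). It is NP-hard to distinguish games with a small representation from games in which every rough representation is polynomially larger.

Because the lower bound covers rough representations, the same construction handles strict and non-strict constraints. Three simple operations on games then move the threshold to any prescribed rational fraction.

**Further results.** With strict constraints, an optimal assignment satisfies each constraint with a margin. This gives an algorithm.

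> **Theorem 7.1** (restated informally). WR, WQ and WS admit polynomial time O(√n)-approximations.

We do not determine the exact exponent between c and 1/2. The algorithm does not apply to non-strict WR, although the hardness result does.

### 3.1 Paper Outline

Section 4 proves the gap for exact covers, and Section 5 transfers it to weighted games. Section 6 derives the hardness of weight reduction. Section 7 presents the algorithm.

## 4 Exact Covers with Bounded Multiplicity

The goal of this section is the following theorem.

**Theorem 4.1.** *Given a 3CNF formula φ and an integer D ≥ 1, one can construct in time poly(|φ|, D) an exact cover instance such that:*

1. *if φ is satisfiable, there is a 1-fold solution;*
2. *if there is a z-fold solution with 1 ≤ z ≤ D, then φ is satisfiable.*

We first build a system of equations and congruences. Let the variables of φ be 1, …, ν, and choose a prime q with Dν < q ≤ 2Dν. We regard 1, …, ν as distinct elements of 𝔽_q.

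For every clause C and every assignment γ to its variables that satisfies it, introduce nonnegative integer unknowns h_{Cγ} and y_{Cγ}(s,r), for s, r ∈ 𝔽_q. The constraints are as follows.

- **(E1)** Σ_γ h_{Cγ} = z for every C, and Σ_r y_{Cγ}(s,r) = h_{Cγ} for all C, γ, s.
- **(E2)** For all s and r, the sum Σ_γ y_{Cγ}(s,r) is the same for every clause C.
- **(E3)** y_{Cγ}(i,r) = 0 whenever variable i occurs in C and r ≠ γ(i).
- **(E4)** For all C, γ and 1 ≤ j ≤ D, the function s ↦ Σ_r y_{Cγ}(s,r) r^j from 𝔽_q to 𝔽_q agrees with a polynomial of degree at most jν.

The polynomials in (E4) form a linear space, so (E4) is a list of homogeneous linear congruences modulo q.

**Lemma 4.2.** *If φ is satisfiable, the system has a 0/1 solution with z = 1. If it has a solution with 1 ≤ z ≤ D, then φ is satisfiable.*

*Proof.* Given a satisfying assignment, interpolate it by a polynomial f of degree less than ν. For each clause C, let γ be the restriction of the assignment to C. Set h_{Cγ} = 1 and y_{Cγ}(s, f(s)) = 1 for all s, and set all other unknowns to zero. The functions in (E4) are f^j or zero, so all constraints hold.

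Conversely, take a solution with 1 ≤ z ≤ D. Fix C and γ, and write h = h_{Cγ} ≤ D. Let P_j(X) be the polynomial in (E4). Define A₀ = 1 and

$$A_k=\frac1k\sum_{j=1}^k(-1)^{j-1}A_{k-j}P_j\qquad(1\le k\le h).$$

The divisions are valid because h < q, and induction gives deg A_k ≤ kν. Put G_{Cγ}(X,Y) = Σ_{k=0}^h (−1)^k A_k(X) Y^{h−k}. By (E1) and Newton's identities,

$$G_{C\gamma}(s,Y)=\prod_r (Y-r)^{y_{C\gamma}(s,r)}\qquad\text{for all } s\in\mathbb F_q. \tag{1}$$

The product G_C = ∏_γ G_{Cγ} is monic of degree z in Y and has degree at most zν < q in X. By (1) and (E2), the polynomials G_C agree at all q values of X. Hence they are all the same polynomial G.

Let H be an irreducible factor of G in 𝔽_q[X,Y]. Since G is monic in Y, the leading coefficient of H in Y is a nonzero constant, and H has positive degree in Y. By unique factorization, every clause C has an assignment γ_C such that H divides G_{Cγ_C}.

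If variable i occurs in C, then (1) and (E3) show that H(i,Y) divides a power of Y − γ_C(i). Thus γ_C(i) is the unique root of H(i,Y), which does not depend on C. The assignments γ_C are therefore consistent, and together they satisfy φ. ∎

*Proof of Theorem 4.1.* We rewrite the system in three steps. In each step, a 0/1 solution with z = 1 extends to the new unknowns, and the new constraints imply the old ones for every z.

First, write each congruence as Σ a_i x_i ≡ 0 with 0 ≤ a_i < q. Replace it by Σ a_i x_i = q Σ_k u_k, using Σ a_i new unknowns u_k. Introduce an unknown o with the constraint o = z, and use o in place of z in (E1). Give every unknown x a complement x̄ with x + x̄ = z.

Apart from o = z and the complement equations, every equation now has the form Σ_{i∈I} x_i = Σ_{j∈J} x_j. Here I and J are lists of polynomial length, possibly empty or with repetitions. Introduce a new unknown f_{ij} for each pair of positions, and replace the equation by

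$$\bar x_i+\sum_{j\in J} f_{ij}=z\quad(i\in I),\qquad \bar x_j+\sum_{i\in I} f_{ij}=z\quad(j\in J).$$

These force both original sums to equal Σ f_{ij}. A 0/1 solution extends by matching the ones on the two sides.

Finally, while some equation y₁ + … + y_k = z has k ≥ 4, introduce new unknowns s and s̄ and replace it by

$$y_1+y_2+s=z,\qquad s+\bar s=z,\qquad \bar s+y_3+\dots+y_k=z.$$

The result is an exact cover instance of polynomial size, and Lemma 4.2 completes the proof. ∎

## 5 Encoding an Exact Cover in a Weighted Game

We now turn the multiplicity of a cover into the size of a representation.

**Theorem 5.1.** *Given a 3CNF formula φ and an integer D ≥ 1, one can, in time poly(|φ|, D), either certify that φ is unsatisfiable or construct a game (w, θ) and an integer T₀. In the latter case W ≥ 2θ+2, both W and T₀ are at most poly(|φ|, D), and the following hold.*

1. *If φ is satisfiable, the game has a representation (t, K) with positive entries and 2K+2 ≤ T ≤ T₀.*
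2. *If φ is unsatisfiable, every rough representation has T ≥ DT₀/16.*

### 5.1 The Construction

Let (V, E) be the instance of Theorem 4.1, and put M = 12D. Use linear programming to find a nonnegative real vector with sum 1 on every e ∈ E. If there is none, φ is unsatisfiable. Otherwise, round its entries up to multiples of 1/(8M). The resulting vector ξ ∈ [0,1]^V satisfies

$$M\le M\xi(e)\le M+\tfrac38\qquad\text{for all } e\in E. \tag{2}$$

**The construction in a nutshell.** *Small* parties carry the variables. *Selectors* compare two prescribed sets of small parties. *Chain* parties fix the scale, and *padding* parties make the total proportional to that scale. We first define rational weights ω, for which a set is light when its weight is at most B + 1/2. The integer B is chosen in Step 3.

**Step 1: Small parties.** A *test* g has a set e_g ⊆ V and a number c_g. For each e ∈ E there is an *equation test* with e_g = e and c_g = M. For each v ∈ V there is a *sign test* with e_g = {v} and c_g = −1.

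The *labels* are the elements of V, the tests, and two further symbols p and p′. Each small party has an offset and a *label vector*, which is a multiset of labels written as a formal sum. We write [e] for the sum of the labels in e.

| Type | Copies | Label vector | Offset |
|---|---|---|---|
| X_v, for v ∈ V | 2M | v + p | ξ_v |
| X′_v, for v ∈ V | 2M | v + p′ | 0 |
| P | 4M | p | 0 |
| P′ | 4M | p′ | 0 |
| Z_g, for each test g | 1 | M[e_g] + g | c_g |
| Q_g, for each test g | 1 | g | 0 |
| U | 2M+1 | empty | 1 |

The label vector of a set is the sum of those of its members. For each test g, define four kinds of sets, in which the copies may be chosen arbitrarily:

- I_g consists of Z_g and M|e_g| copies of P.
- J_g consists of Q_g and M copies of X_v for each v ∈ e_g.
- I′_g and J′_g are defined in the same way, using P′ and X′_v.

The sets I_g and J_g have the same label vector λ_g = M[e_g] + M|e_g|p + g. Likewise, I′_g and J′_g share the vector λ′_g obtained by replacing p with p′. We call λ_g and λ′_g *targets*. Each target involves at most five distinct labels.

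**Step 2: Turning labels into integers.** Number the labels 1, 2, and so on. For a label vector a with multiplicities a_ℓ, put μ_j(a) = Σ_ℓ a_ℓ ℓ^j. Let Λ be one more than the largest of μ₀, …, μ₁₀ for the set of all small parties, and define

$$\Phi(a)=\sum_{j=0}^{10}\mu_j(a)\Lambda^j .$$

The map Φ is linear, and it is positive on nonzero label vectors. The next claim is the classical neighborliness argument for the moment curve [4].

**Claim 5.2.** *If a is the label vector of a set of small parties, λ is a target, and Φ(a) = Φ(λ), then a = λ.*

*Proof.* Both vectors come from sets of small parties, so all their moments are less than Λ. Comparing digits gives Σ a_ℓ f(ℓ) = Σ λ_ℓ f(ℓ) for every polynomial f of degree at most 10.

Take f(ℓ) = ∏(ℓ−k)², where k ranges over the support of λ. Since a is nonnegative, it must vanish outside that support. Taking f to be each Lagrange interpolation polynomial on the support now gives a = λ. ∎

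**Step 3: The chain.** Let Γ be the value of Φ on the set of all small parties. Let Δ = M(1 + the number of small parties). Let L be the least positive even integer with

$$2^L\ge 9(L+1)^4\,\Gamma^2\Delta,$$

and put B = 6·2^L. Since Γ and Δ are polynomially bounded, so is B.

For 1 ≤ j ≤ L, create three *chain parties* of type C_j, each of weight B/3 + (−2)^j. All these weights lie in [B/4, B/2], and C_L has weight exactly B/2. Geometric chains are a classical way to force large weights in threshold functions [9]. Here we must also keep the chain from interacting with the small parties.

**Claim 5.3.** *One can find in polynomial time an integer R > Δ with RΓ + Δ ≤ B/6 such that*

$$|aR+\kappa-B|>\Delta$$

*for every integer 1 ≤ a ≤ Γ and every weight κ of a set of at most four chain parties, including the empty set.*

*Proof.* Put R₀ = 4(L+1)⁴ΓΔ. There are at most (L+1)⁴ values of κ, and each pair (a, κ) excludes at most 2Δ+1 values of R. Fewer than R₀ values are excluded in total, so some R with R₀ < R ≤ 2R₀ remains. It can be found by enumeration, and it satisfies RΓ + Δ ≤ 9(L+1)⁴Γ²Δ ≤ B/6. ∎

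**Step 4: The remaining weights.** A small party with label vector a has weight RΦ(a) plus its offset. For each test g, create two *selectors* with weights

$$\omega(F_g)=B-R\Phi(\lambda_g)-c_g,\qquad \omega(F'_g)=B-R\Phi(\lambda'_g)-\max(c_g,0).$$

These lie in [5B/6, B]. Finally, let N be the number of parties created so far, and add N *padding parties* of weight B. All weights are positive and at most B.

The output is w = 8Mω, θ = 8MB + 4M, and T₀ = 2NB. These are polynomially bounded integers, and W ≥ 2θ+2 because N ≥ 3.

### 5.2 The Case of a Satisfiable Formula

Let x be a 1-fold solution. Define t exactly as ω, except that the offset of X_v is x_v instead of ξ_v. Then t is a positive integer vector with NB ≤ T ≤ 2NB. Part 1 of Theorem 5.1 follows, with K = B, from the next lemma.

**Lemma 5.4.** *For every set S, we have t(S) ≤ B if and only if ω(S) ≤ B + 1/2.*

*Proof.* If S contains no party of a type X_v, then t(S) = ω(S) is an integer. So assume that S contains such a party.

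If S contains a padding party, or five chain parties, or a selector together with a chain party or another selector, then both t(S) and ω(S) are at least B+1. Two cases remain.

*Case 1: S consists of small parties and at most four chain parties.* Let κ be the weight of the chain parties, and let a ∈ [1, Γ] be the value of Φ on the small parties. Both t(S) and ω(S) are within Δ of aR + κ. By Claim 5.3, they are both at least B+1 or both at most B−1.

*Case 2: S consists of small parties and one selector.* Let a be the label vector of the small parties, and let λ be the selector's target. Both t(S) − B and ω(S) − B are within Δ of R(Φ(a) − Φ(λ)). If this quantity is nonzero, we are done because R ≥ Δ+1.

Otherwise a = λ by Claim 5.2. Since S carries the label p, the selector is F_g for some test g. The set S contains exactly one of Z_g and Q_g, and no party carrying p′ or another test label. It cannot contain Z_g, which would use up all labels from V and leave none for X_v. Hence it contains Q_g and exactly M copies of X_v for each v ∈ e_g. These use up the label p.

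Thus S consists of F_g, a set J_g, and some number k ≥ 0 of copies of U. Consequently,

$$t(S)-B=Mx(e_g)+k-c_g,\qquad \omega(S)-B=M\xi(e_g)+k-c_g .$$

For a sign test, both quantities are at least 1. For an equation test, the first equals k and, by (2), the second lies in [k, k+3/8]. The lemma holds in either case. ∎

### 5.3 The Case of an Unsatisfiable Formula

Let t be a rough representation with threshold K and T < DT₀/16. We extract from it a z-fold solution with 1 ≤ z ≤ D. By Theorem 4.1, this proves part 2 of Theorem 5.1.

Set aside a copy of U with the fewest tickets, call it the *probe*, and let σ be its number of tickets. From now on, copies of U means the other 2M copies. Let u ≥ σ be their average number of tickets.

Call a set *tight* if it avoids the probe and has ω-weight in [B, B+3/8]. A tight set is light and becomes heavy when the probe is added. Therefore

$$K-\sigma\le t(S)\le K\qquad\text{for every tight } S. \tag{3}$$

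**Lemma 5.5.** *We have 0 < u < D/2.*

*Proof.* The following sets have weight exactly B:

- three copies of C₁ and six copies of U;
- two copies of C_j and one copy of C_{j+1}, for j < L;
- two copies of C_L.

Let K/3 + d_j be the average number of tickets of a copy of C_j. Averaging (3) over all choices of copies shows that each of

$$3d_1+6u,\qquad 2d_j+d_{j+1}\ \ (j<L),\qquad 2d_L-K/3 \tag{4}$$

lies in [−σ, 0].

If u = 0, then σ = 0, and (4) gives d₁ = … = d_L = 0 and K = 0. Every singleton is light, so t = 0, a contradiction. Hence u > 0.

Next, (4) gives |d₁| ≥ 2u and |d_{j+1}| − u ≥ 2(|d_j| − u). It follows that |d_L| ≥ (2^{L−1}+1)u. Since K ≥ 0, the last expression in (4) yields

$$K\ge 3(2|d_L|-\sigma)\ge 3\cdot2^Lu=Bu/2 .$$

Each padding party is tight on its own. Thus T ≥ N(K−σ) ≥ NBu/4 = T₀u/8, which implies u < D/2. ∎

In particular, σ < D/2. We next show that copies of the same type receive almost identical numbers of tickets. The table below lists the sets that we use. Their status follows from the definitions of the weights and from (2).

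| Test | With F_g | With F′_g |
|---|---|---|
| Equation | I_g is tight; J_g is tight | I′_g is tight; J′_g with M copies of U is tight |
| Sign | I_g is tight; J_g is heavy | I′_g with one copy of U is tight; J′_g is tight |

**Claim 5.6.** *For each type A among X_v, X′_v, P, P′ and U, there is an integer τ(A) such that the sum of |t_i − τ(A)| over all copies i of A is at most σ. At least half of the copies have at least τ(A) tickets.*

*Proof.* Some equation test provides a tight set that uses r ≥ M copies of A and omits at least M copies. The set remains tight if we use the r copies with the most tickets, or the r copies with the fewest.

Let a₁ ≤ … ≤ a_k be the ticket counts of the copies. By (3),

$$\sum_{i=1}^M (a_{k+1-i}-a_i)\le\sigma<M .$$

The summands are nonnegative integers in nonincreasing order, so the last is zero. Put τ(A) = a_M = a_{k+1−M}. The displayed sum then equals Σ_i |a_i − τ(A)|. The second assertion holds because k ≥ 2M. ∎

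Define the integers

$$z=\tau(U),\qquad x_v=\tau(X_v)-\tau(P)-\tau(X'_v)+\tau(P').$$

Claim 5.6 gives z ≤ 2u < D. If σ ≥ 1, then z ≥ σ ≥ 1. If σ = 0, then z = u > 0 by Claim 5.6 and Lemma 5.5. Hence 1 ≤ z ≤ D.

**Lemma 5.7.** *The vector x is a z-fold solution.*

*Proof.* By Claim 5.6, any r copies of a type A hold rτ(A) tickets, up to an error of σ.

Consider an equation test g, and let U_M denote M copies of U. Applying (3) to its two pairs of tight sets gives

$$\Big|\big(t(J_g)-t(I_g)\big)-\big(t(J'_g)+t(U_M)-t(I'_g)\big)\Big|\le2\sigma .$$

The tickets of Z_g and Q_g cancel, and at most nine types remain. Replacing their ticket counts by the values τ gives

$$|M(x(e_g)-z)|\le11\sigma<M.$$

Since x(e_g) − z is an integer, it is zero.

Now consider the sign test g of a variable v, and let U₁ denote one copy of U. Its heavy set has at least K tickets, so t(J_g) − t(I_g) ≥ 0. By (3), t(J′_g) − t(I′_g) − t(U₁) ≤ σ.

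Subtract the second inequality from the first, and replace the ticket counts of the five remaining types by the values τ. This gives Mx_v + z ≥ −6σ. Hence Mx_v > −4D > −M, and the integer x_v is nonnegative. ∎

This completes the proof of Theorem 5.1. It already settles the approximability question for integer representations up to the exponent of hardness.

**Corollary 5.8.** *For some constant c > 0, it is NP-hard to approximate within n^c the minimum total of a representation of a game whose weights are given in unary.*

*Proof.* Apply Theorem 5.1 with D = |φ|. The number of parties is polynomial in D, every representation is a rough representation, and the gap is D/16. ∎

## 6 Extension to Arbitrary Thresholds

In this section we prove the main result.

**Theorem 6.1.** *There is an absolute constant c > 0 with the following property. For all fixed rational 0 < α < β < 1, it is NP-hard to approximate WR, WQ, WS, and non-strict WR within n^c. This holds even for positive integer weights bounded by a polynomial in n.*

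We first adjust the ratio between the threshold and the total weight. Call a pair (w, θ) *ρ-balanced* if 0 < ρW − θ ≤ 1/2.

**Lemma 6.2.** *Fix a rational ρ ∈ (0,1). The game of Theorem 5.1 can be transformed in polynomial time into a ρ-balanced game, whose total weight is larger by a factor O_ρ(1), such that the following hold.*

1. *If φ is satisfiable, the new game has a ρ-balanced representation with O_ρ(T₀) tickets.*
2. *If φ is unsatisfiable, no assignment with T < DT₀/16 has either of these properties:*
   - *(i) t(S) ≤ ρT for all light S;*
   - *(ii) t(S) < t(S′) for all light S and heavy S′.*

*Proof.* We use three operations, each of which adds one party f. The first is the classical self-dual extension [8].

| Operation | Weight of f | New threshold | New light sets |
|---|---|---|---|
| 0 | W−2θ−1 | W−θ−1 | S∪{f} for light S; complements, among the old parties, of heavy sets |
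| 1 | θ | θ | old light sets; {f} |
| 2 | W−θ | W | S∪{f} for light S; all sets of old parties |

Operation 0 applies when W ≥ 2θ+2 and produces a ½-balanced pair. Suppose next that (w, θ) is ρ-balanced.

- Operation 1 gives a ρ′-balanced pair with ρ′ = ρ/(1+ρ), because it divides the gap ρW − θ by 1+ρ.
- Operation 2 gives a ρ′-balanced pair with ρ′ = 1/(2−ρ), because it divides the gap by 2−ρ.

In terms of the odds o = ρ/(1−ρ), these maps are o ↦ o/(1+o) and o ↦ o+1. By Euclid's algorithm they reach every positive rational from 1 (see [2]). Hence Operation 0, followed by a fixed sequence of Operations 1 and 2, reaches the desired ratio. Each operation at most doubles the total.

The last column of the table depends only on the old light sets. We may therefore apply the same operations to the positive representation in Theorem 5.1. This proves part 1.

For part 2, we pass backwards through the operations. Let t be an assignment for the new game, with total T′. Let T be its total on the old parties.

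Property (ii) passes to the old parties: compare sets that both contain f for Operations 0 and 2, and sets that both avoid f for Operation 1. An assignment with property (ii) is nonzero and is a rough representation, so Theorem 5.1 excludes it.

Now suppose that t has property (i) for the new ratio ρ′.

- *Operation 1.* Since {f} is light, t_f ≤ ρ′(T+t_f), and so t_f ≤ ρT. Hence T > 0 and ρ′T′ ≤ ρT. Thus (i) holds in the old game.
- *Operation 2.* The set of all old parties is light, so T ≤ ρ′T′. For an old light set S, the set S∪{f} is light. Therefore T − t(S) ≥ (1−ρ′)T′ ≥ (1−ρ)T. Taking S = ∅ also shows T > 0. Thus (i) holds in the old game.
- *Operation 0.* Put K = (T−t_f)/2. The two kinds of new light sets give t(S) ≤ K for old light sets and t(S) ≥ K for old heavy sets. Since K ≥ 0, we have T > 0. The restriction of t is therefore a rough representation.

So property (i) also leads to a rough representation of the original game with fewer than DT₀/16 tickets, contradicting Theorem 5.1. ∎

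*Proof of Theorem 6.1.* Take D = |φ|, and apply Lemma 6.2 with a ratio ρ specified below. Call the parties of the resulting game (w, θ) the *core*.

We increase the total weight from W to a value W* > W by adding ⌈4DT₀W*⌉ *dust* parties of equal weight. In any assignment with fewer than DT₀/16 tickets, the set A of dust parties holding tickets has weight at most 1/4.

**Weight Restriction.** Take ρ = β and W* = (θ+1/2)/α. Then W* ≥ βW/α > W.

If φ is satisfiable, use the representation from Lemma 6.2 and give no tickets to dust. A set of weight at most αW* has a light core part, so it holds less than a β fraction of the tickets. This assignment is feasible for both versions of WR.

Conversely, let t be feasible for either version, with fewer than DT₀/16 tickets. Let T_c be its total on the core. For every light core set S, we have w(S∪A) < αW*. Hence

$$t(S)\le\beta T_c-(1-\beta)\,t(A).$$

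Taking S = ∅ shows that T_c > 0. The restriction of t to the core thus has property (i), and φ is satisfiable.

**Weight Separation.** Take ρ = α/(1−β+α) and W* = W/(1−β+α). Then αW* = ρW lies in (θ, θ+1/2], and the dust has total weight (β−α)W*.

A set of weight below αW* has a light core part. A set of weight above βW* has a heavy core part. So, if φ is satisfiable, the representation from Lemma 6.2 is feasible.

Conversely, let t be feasible with fewer than DT₀/16 tickets. Every light core set has weight below αW*. Every heavy core set, together with all dust outside A, has weight at least

$$\theta+1+(\beta-\alpha)W^*-\tfrac14>\beta W^*.$$

Therefore t has property (ii) on the core, and φ is satisfiable.

**The gap.** In both constructions the optimum is O(T₀) if φ is satisfiable, and at least DT₀/16 otherwise. Clearing denominators gives integer weights polynomial in |φ|, and hence in n ≥ D.

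Moreover, n = O(D^C) for an absolute constant C, with only the hidden constant depending on α and β. For c = 1/(2C) and all sufficiently large formulas, an n^c-approximation would therefore decide satisfiability. The result for WQ follows by taking complements. ∎

## 7 Further Results: An O(√n)-Approximation

We finish with an upper bound for the three problems of [12]. The closest earlier result is Zinovyev's linear programming algorithm [13], which competes with the optimum for perturbed thresholds. We observe that strict constraints supply enough slack to compete with the true optimum OPT.

**Theorem 7.1.** *For fixed rational 0 < α < β < 1, each of WR, WQ and WS has a deterministic polynomial time algorithm that uses O(min{OPT², n}) tickets. In particular, it is an O(√n)-approximation.*

**Claim 7.2.** *Some optimal assignment is supported on the min{OPT, n} heaviest parties, with ties broken in any fixed order.*

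*Proof.* Suppose that party i has no tickets and precedes a party j that has some, so w_i ≥ w_j. Move all tickets from j to i.

If a set gains tickets, it contains i but not j. Replacing i by j gives a set of no greater weight that already had this many tickets. If a set loses tickets, it contains j but not i. Replacing j by i gives a set of no smaller weight that already had this few tickets. Hence the move preserves feasibility for both WR and WS.

Repeating the move makes the support a prefix of the order, and the support has at most OPT members. ∎

*Proof of Theorem 7.1.* Every constraint has the form ⟨g, t⟩ < 0, where g = 1_S − β·1 for WR and g = 1_S − 1_{S′} for WS. The entries of g lie in [−1,1] and are multiples of 1/b, where b is the denominator of β. Thus a feasible assignment satisfies ⟨g, t⟩ ≤ −1/b.

As in [12], a violated constraint can be found in time polynomial in T and the input size. For each possible number of tickets, a knapsack dynamic program finds the minimum and maximum weight of a set with that number.

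For k = 1, 2, …, we run the relaxation method [1, 7] as follows. Let I be the min{k, n} heaviest parties, and put H = 2bk². Start at a vertex x of the simplex of nonnegative vectors supported on I with total H. Repeat the following at most 2H²+1 times.

1. If ⌊x⌋ is feasible, return it.
2. Otherwise, find a violated constraint g. Replace x by the Euclidean projection of x − g_I onto the simplex, where g_I is the restriction of g to I.

The projection subtracts a common number from the coordinates and truncates them at zero. Each update multiplies the common denominator by at most bk, so all bit lengths remain polynomial.

We show that the algorithm returns by the time k = OPT. Let t* be the assignment from Claim 7.2, and put x* = Ht*/k. Every constraint satisfies ⟨g, x*⟩ ≤ −2k. If ⌊x⌋ violates g, then ⟨g, x⟩ ≥ −k, and so ⟨g, x−x*⟩ ≥ k.

Projection does not increase the distance to x*, and ‖g_I‖² ≤ k. Each update therefore decreases ‖x−x*‖² by at least 2k − k ≥ 1. This squared distance is initially at most 2H², so the algorithm returns within the allotted iterations.

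The output has at most 2b·OPT² tickets, and the running time is polynomial because OPT = O(n). Taking the better of this output and that of Swiper gives O(min{OPT², n}) ≤ O(√n)·OPT tickets. ∎
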